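\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\title{Non-degeneracy of the discriminant\\ via the logarithmic derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f=0$ be a branch at $0\in\bC^2$ and let $\ell=0$ be a smooth curve different from it. Garc\'{\i}a Barroso, Gwo\'zdziewicz and Lenarcik proved that the discriminant of $(\ell,f)$ is Kouchnirenko non-degenerate exactly when no compact edge of its Newton diagram has an interior lattice point. We deduce this directly from the Newton--Puiseux theorem, by computing one coefficient of $f_y/f$ along a root of $f_y$. We also shorten the proof of their criterion for reducible curves.
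\end{abstract}

\section{Introduction}

Let $\ell,f\in\bC\{x,y\}$ vanish at the origin, with $\ell=0$ smooth, $f$ reduced, and $\ell$ not dividing $f$. The Jacobian determinant of the mapping $(u,v)=(\ell,f)$ defines the \emph{polar curve}. An equation $\cD(u,v)$ of the direct image of this curve is the \emph{discriminant} of $(\ell,f)$. The study of its Newton diagram goes back to Teissier \cite{Te}; for a branch the diagram was computed by Merle \cite{Me} and Ephraim \cite{Ep}. The terms of $\cD$ lying on the compact edges are studied in \cite{GGL}, and for more general mappings, using resolution of singularities, in \cite{GGP} and \cite{GP}. These terms decide whether $\cD$ is non-degenerate in the sense of Kouchnirenko \cite{Ko}.

\medskip

\noindent In Section \ref{irreducible} we give a short proof of the main theorem of Garc\'{\i}a Barroso, Gwo\'zdziewicz and Lenarcik. No transversality is assumed, and $f$ is any equation of the branch.

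\begin{Theorem}[\cite{GGL}, Theorem 1.1]\label{main}
For irreducible $f$, the discriminant of $(\ell,f)$ is non-degenerate if and only if no compact edge of its Newton diagram has an interior lattice point.
\end{Theorem}

\begin{Corollary}[\cite{GGL}, Corollary 1.2]\label{top}
For irreducible $f$, the topological type of $(\ell,f)$ decides whether the discriminant is non-degenerate.
\end{Corollary}

\noindent The proof in \cite{GGL} uses the Kuo--Lu lemma \cite{KL} to distribute the roots of the polar curve over the tree model of $f$. It counts them at each vertex by means of a polynomial taken from \cite{Gw}, factors $\cD$ according to the conjugacy classes of vertices, and computes the initial form of each factor together with its exponents. The closest earlier result is due to Gwo\'zdziewicz. Using the same tree, he obtained our Proposition \ref{one} for integer $q$, in the language of pencils (\cite{Gw}, Section 4).

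Our proof needs no Kuo--Lu lemma, no tree, no characteristic exponents, no grouping of the factors of $\cD$ and no counting of polar roots. It never asks which polar roots exist. A necessary condition on a single polar root (Lemma \ref{truncation}) is enough, because it leaves only one possible binomial factor on each edge. The condition itself is not new: it is implicit in Section 4 of \cite{GGL} and in Section 4 of \cite{Gw}, where it comes from the binomial $z^n-c^n$, as it does here. We read it off from the logarithmic derivative. This is the classical device behind the Gauss--Lucas theorem, and Kuo and Parusi\'nski applied it to Newton--Puiseux roots in \cite{KP}.

\medskip

\noindent Section \ref{prelim} fixes the notation and Section \ref{irreducible} contains the whole proof. Section \ref{general} is an independent complement on reducible curves. It reproves Theorem 5.7 of \cite{GGL}, replacing the four auxiliary results 5.1--5.4 of that paper by a remark on denominators.

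\section{Preliminaries}\label{prelim}

We choose coordinates in the source so that $\ell=x$. The polar curve is then $f_y=0$, and $p=\ord f(0,y)$ is finite.

\subsection{Non-degeneracy}

The \emph{Newton diagram} of a nonzero series $g=\sum g_{ab}u^av^b$ is the convex hull of $\{(a,b):g_{ab}\neq0\}+\bR_{\geq0}^2$. Let $S$ be a compact edge. Its \emph{inclination} is the ratio $q=L/M$ of its width to its height, where $L,M$ are coprime positive integers. The sum $g_S$ of the terms of $g$ lying on $S$ is the part of $g$ of lowest weight, when $u$ has weight $1$ and $v$ has weight $q$. If $S$ has $k-1$ interior lattice points, then
\begin{equation}\label{edge}
g_S=Cu^av^b\prod_{i=1}^{k}(v^M-t_iu^L),\qquad C,t_1,\dots,t_k\in\bC\setminus\{0\}.
\end{equation}
The series $g$ is \emph{non-degenerate} if, for every compact edge, $t_1,\dots,t_k$ are pairwise different.

\subsection{Newton--Puiseux roots}

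For $\varphi\in\bC\{x^{1/d}\}$ we write $\ord\varphi$ for its order (with $\ord0=\infty$), $\ini\varphi$ for its term of lowest order, and $\varphi_{<h}$ for the sum of its terms of order less than $h$. Dots stand for terms of higher order. The group $\bU_d$ of $d$-th roots of unity acts on $\bC\{x^{1/d}\}$ by the substitutions $x^{1/d}\mapsto\theta x^{1/d}$. The images $\theta*\varphi$ are the \emph{conjugates} of $\varphi$. Conjugation preserves orders, and $g(x,\theta*\varphi)=\theta*g(x,\varphi)$ for $g\in\bC\{x,y\}$ and $\ord\varphi>0$.

We use the Newton--Puiseux theorem in the following form (see \cite{Ca}, Chapter 1). For a suitable $d$ there are factorizations
\begin{equation}\label{NP}
f=U\prod_{i=1}^{p}(y-\alpha_i),\qquad f_y=V\prod_{j=1}^{p-1}(y-\gamma_j),
\end{equation}
where $U,V$ are units of $\bC\{x,y\}$ and $\alpha_i,\gamma_j\in\bC\{x^{1/d}\}$ have positive order. The $\alpha_i$ are pairwise different, as $f$ is reduced. The group $\bU_d$ permutes the factors of each product, and it is transitive on the $\alpha_i$ if $f$ is irreducible.

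We call the $\gamma_j$ \emph{polar roots}. Since the roots of $f$ are simple, $f(x,\gamma_j)\neq0$. A root $\alpha$ of $f$ is \emph{nearest} to a polar root $\gamma$ if $\ord(\gamma-\alpha)\geq\ord(\gamma-\alpha_i)$ for all $i$.

\subsection{The equation of the discriminant}

By the definition of the direct image,
\begin{equation}\label{disc}
\cD(u,v)=\prod_{j=1}^{p-1}\bigl(v-f(u,\gamma_j(u))\bigr)
\end{equation}
(see \cite{GG}, Lemma 5.4). Indeed, the factors coming from one branch of $f_y=0$ multiply to the reduced equation of its image, raised to the degree of the mapping on that branch.

Write $\ini f(x,\gamma_j)=w_jx^{q_j}$, and let $S$ be a compact edge of the Newton diagram of $\cD$, of inclination $q=L/M$. The part of lowest weight of the $j$-th factor of (\ref{disc}) is $v-w_ju^q$ if $q_j=q$, and a monomial otherwise. Comparing with (\ref{edge}) at $u=1$ we get
\begin{equation}\label{compare}
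\prod_{i=1}^k(v^M-t_i)=\prod_{j:\,q_j=q}(v-w_j).
\end{equation}
If $q_j=q$, replacing $\gamma_j$ by $\theta*\gamma_j$ keeps $q_j$ and multiplies $w_j$ by $\theta^{dq}$. So \emph{conjugation does not change $w_j^M$}.

\section{The irreducible case}\label{irreducible}

Throughout this section $f$ is irreducible.

\begin{Lemma}\label{truncation}
Let $\gamma$ be a polar root, let $\alpha$ be a root of $f$ nearest to $\gamma$, and let $h=\ord(\gamma-\alpha)$. Then $\ord(\gamma-\alpha_{<h})>h$.
\end{Lemma}

\begin{proof}
Put $\lambda=\alpha_{<h}$ and write $\gamma=\lambda+zx^h+\cdots$, $\alpha=\lambda+cx^h+\cdots$. We have to show that $z=0$.

Evaluating $f_y/f$ at $y=\gamma$ gives $\sum_i1/(\gamma-\alpha_i)=-(U_y/U)(x,\gamma)$. By transitivity the series $\theta*\alpha$ run through the $\alpha_i$, each equally often. Hence the sum
\[
\sum_{\theta\in\bU_d}\frac1{\gamma-\theta*\alpha}
\]
contains no negative power of $x$. We compute its coefficient of $x^{-h}$.

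Let $G\subset\bU_d$ be the stabilizer of $\lambda$. If $\theta\notin G$, the denominator has order less than $h$, so this summand contributes nothing. If $\theta\in G$, the denominator is $(z-\theta^{dh}c)x^h+\cdots$, and $z\neq\theta^{dh}c$ because $\alpha$ is nearest to $\gamma$. The homomorphism $\theta\mapsto\theta^{dh}$ maps $G$ onto some $\bU_n$, with fibers of equal size. Therefore
\[
0=\sum_{\omega\in\bU_n}\frac1{z-\omega c}=\frac{nz^{n-1}}{z^n-c^n},
\]
which forces $z=0$.
\end{proof}

\begin{Proposition}\label{one}
Let $q=L/M$. The number $w_j^M$ is the same for all $j$ with $q_j=q$.
\end{Proposition}

\begin{proof}
Fix a root $\alpha$ of $f$ once and for all. Take $\gamma=\gamma_j$ with $q_j=q$. By transitivity we may conjugate $\gamma$ so that $\alpha$ is nearest to it, and this does not change $w_j^M$. Let $h=\ord(\gamma-\alpha)$. Since no $\gamma-\alpha_i$ has order greater than $h$, we have $\ord(\gamma-\alpha_i)=\min\{h,\ord(\alpha-\alpha_i)\}$. Thus
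\[
q=\sum_{i=1}^p\min\{h,\ord(\alpha-\alpha_i)\}.
\]
Every summand is non-decreasing in $h$, and the one with $\alpha_i=\alpha$ equals $h$. So $q$ determines $h$.

By Lemma \ref{truncation}, $\ord(\gamma-\alpha_{<h})>h\geq\ord(\gamma-\alpha_i)$. Hence $\ini(\gamma-\alpha_i)=\ini(\alpha_{<h}-\alpha_i)$ for every $i$, and (\ref{NP}) gives
\[
\ini f(x,\gamma)=\ini f(x,\alpha_{<h}).
\]
The right-hand side depends only on $h$, hence only on $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider a compact edge with $k-1$ interior lattice points and inclination $q=L/M$. By (\ref{compare}) every $t_i$ equals $w_j^M$ for some $j$ with $q_j=q$. Proposition \ref{one} gives $t_1=\dots=t_k$. These numbers are pairwise different if and only if $k=1$.
\end{proof}

\noindent Corollary \ref{top} follows as in \cite{GGL}. By \cite{Me} and \cite{Ep}, the Newton diagram of $\cD$ is determined by the semigroup of the branch $f=0$ and its intersection number with $\ell=0$, and both are topological invariants of $(\ell,f)$.

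\begin{Example}
The branch $f=(y^2-x^3)^2-4x^5y-x^7$ has the root $\alpha=x^{3/2}+x^{7/4}$. Its polar roots are $-x^2+\cdots$ and $\pm x^{3/2}+\frac12x^2+\cdots$. Up to conjugation they correspond to the truncations $\alpha_{<3/2}=0$ and $\alpha_{<7/4}=x^{3/2}$. Since $\ini f(x,0)=x^6$ and $\ini f(x,x^{3/2})=-4x^{13/2}$, the two edges carry the binomials $v-u^6$ and $v^2-16u^{13}$, and $\cD$ is non-degenerate.
\end{Example}

\begin{Example}
Transitivity is essential. The roots $0,\pm\sqrt3\,x$ of $f=y^3-3x^2y$ are not conjugate, and the conclusion of Lemma \ref{truncation} fails for the polar roots $\pm x$. Here $\cD=v^2-4u^6$ is non-degenerate, although its edge passes through $(3,1)$.
\end{Example}

\section{The general case}\label{general}

Now $f$ is only assumed to be reduced. Take two different roots $\alpha,\alpha'$ of $f$, and put $h=\ord(\alpha-\alpha')$ and $\lambda=\alpha_{<h}$. Say that a polar root $\gamma$ is \emph{attached to} $(\lambda,h)$ if $\gamma_{<h}=\lambda$ and $\max_i\ord(\gamma-\alpha_i)=h$. Let $\cD_{\lambda,h}$ be the product of those factors of (\ref{disc}) for which a conjugate of $\gamma_j$ is attached to $(\lambda,h)$. It is invariant under conjugation, so it lies in $\bC\{u\}[v]$. These are the series denoted by $\cD_{\overline B}$ in \cite{GGL}.

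Let $N$ be the least positive integer with $\lambda\in\bC[x^{1/N}]$, so that $\lambda$ has $N$ conjugates. Write $h=m/(nN)$ with $m,n$ coprime. The expression
\begin{equation}\label{F}
f(x,\lambda+zx^h)=F(z)x^q+\cdots,\qquad F\neq0,
\end{equation}
is a power series in $x^{1/(nN)}$ with coefficients in $\bC[z]$. At $z=0$ it is a power series in $x^{1/N}$. Writing $q=L/M$ in lowest terms, we conclude:
\begin{equation}\label{div}
M\mid nN,\qquad\text{and}\qquad M\mid N\ \text{ if }F(0)\neq0.
\end{equation}

Let $\varepsilon$ be a primitive $n$-th root of unity. Multiplying $x^{1/(nN)}$ by $\varepsilon$ fixes $x$ and $\lambda$, so (\ref{F}) gives $F(\varepsilon^mz)=\varepsilon^{nNq}F(z)$. Hence $F^M$ is invariant under $z\mapsto\varepsilon^mz$, and $F(z)^M=H(z^n)$ for a polynomial $H$. Let $\mu(t)$ be the number of roots $s$ of $H'$ with $H(s)=t$, counted with multiplicities. A critical value $t$ of $H$ is \emph{simple} if $\mu(t)=1$.

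The first paragraph of the next proof follows Lemmas 3.3 and 3.4 of \cite{Gw}.

\begin{Proposition}\label{mult}
The Newton diagram of $\cD_{\lambda,h}$ has one compact edge, of inclination $q$. For $t\neq0$, the binomial $v^M-tu^L$ occurs on this edge with multiplicity
\[
\frac{nN}{M}\,\mu(t)\ \text{ if }t\neq H(0),\qquad
\frac{nN}{M}\,\mu(t)+\frac{(n-1)N}{M}\ \text{ if }t=H(0).
\]
\end{Proposition}

\begin{proof}
The lowest term of $\lambda+zx^h-\alpha_i$ is $(z-c_i)x^h$ if $\alpha_i=\lambda+c_ix^h+\cdots$. Otherwise it has order less than $h$ and does not involve $z$. So the roots of $F$, with multiplicities, are the $c_i$. At least two of them are different, thanks to $\alpha$ and $\alpha'$. Differentiating (\ref{F}) in $z$ gives $f_y(x,\lambda+zx^h)=F'(z)x^{q-h}+\cdots$. In the same way, the roots of $F'$, with multiplicities, are the coefficients $c$ of the polar roots $\gamma_j=\lambda+cx^h+\cdots$. Such a $\gamma_j$ is attached to $(\lambda,h)$ exactly when $F(c)\neq0$, and then $\ini f(x,\gamma_j)=F(c)x^q$ by (\ref{NP}). There is at least one such $c$, because a polynomial with two different roots has a nonzero critical value. This proves the first assertion.

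Apply (\ref{compare}) to $\cD_{\lambda,h}$. The $N$ conjugates of $\lambda$ contribute the same numbers $w_j^M$. So the required multiplicity is $N/M$ times the number of roots $c$ of $F'$ with $H(c^n)=t$. At these points $F'$ vanishes to the same order as $(F^M)'=nz^{n-1}H'(z^n)$. The factor $H'(z^n)$ supplies $n\mu(t)$ such roots, and $z^{n-1}$ supplies $n-1$ more if $t=H(0)$.
\end{proof}

\begin{Theorem}[\cite{GGL}, Theorem 5.7]
Keep the above notation.
\begin{enumerate}
\item If all roots of $H$ coincide, $\cD_{\lambda,h}$ is non-degenerate exactly when $(n-1)N=M$.
\item If $H$ has two different roots, $\cD_{\lambda,h}$ is non-degenerate exactly when $nN=M$ and every nonzero critical value of $H$ is simple.
\end{enumerate}
\end{Theorem}

\begin{proof}
In the first case $\mu(t)=0$ for all $t\neq0$. By Proposition \ref{mult} the edge carries a single binomial, with multiplicity $(n-1)N/M$.

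In the second case $\mu(t)>0$ for some $t\neq0$, and $nN/M$ is a positive integer by (\ref{div}). So non-degeneracy forces $nN=M$ and $\mu(t)\leq1$ for all $t\neq0$. Conversely, assume these two conditions. The summand $(n-1)N/M$ matters only if $H(0)\neq0$. In that case $nN=M$ divides $N$ by (\ref{div}), so $n=1$ and the summand vanishes. Thus every multiplicity is at most $1$.
\end{proof}

\end{document}
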